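# CLASSICAL UNIVERSES AND QUANTIZED MASSES IN A SINGLE FIVE-DIMENSIONAL VACUUM

Claude

*Autonomous unpublished manuscript*

## Abstract

Massive particles in 4D can be described by null paths in 5D. Existing models of this kind use one signature for a classical universe and another for a quantized particle, and they assume the closure that leads to quantization. We derive the closure from the Weak Equivalence Principle: it occurs around a regular edge of spacetime if and only if the local cosmological 'constant' $\Lambda_*$ is negative there, and the masses are then $m=n(\hbar/c)\sqrt{|\Lambda_*|/3}$. We then construct smooth Ricci-flat manifolds, with only one time, in which this happens inside an accelerating universe. The positive cosmological value of $\Lambda$ and the negative value that fixes the masses can be prescribed independently.

## 1. Introduction

A light-like path in five dimensions can look like the path of a massive particle in four [2]. Wesson [1] proposed that this idea might give a common origin to cosmology and to quantization. He used the pure-canonical metric [3], in which a 4D Einstein space is multiplied by $l^2/L^2$, where $l$ is the extra coordinate. A spacelike $l$ gives a classical universe with $\Lambda=3/L^2$. A timelike $l$ gives $\Lambda=-3/L^2$ and a formal oscillation $l\propto e^{\pm is/L}$. The rule $\int mc\,ds=nh$ follows if one assumes that $L/l$ is an integer, or that the orbit closes.

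Three difficulties remain. The closure is assumed. The oscillating coordinate is complex, and real null paths do not project to timelike ones when the extra dimension is timelike [4]. And the universe and the oscillating particle belong to manifolds of different signature. Later work developed the relation $|\Lambda|\propto m^2$ [5, 6] but kept these features. Joining the particle model to the cosmological one is listed as unfinished in [6], and reconciling their values of $\Lambda$ is named as a leading problem in [7].

Here we remove all three difficulties. Theorem 1 finds every 5D metric whose null paths obey the Weak Equivalence Principle (WEP). Theorem 2 shows that the sign of the 4D curvature at an edge of spacetime decides whether the extra dimension closes there, and that its size fixes the period. Theorem 3, the main result, gives real vacuum solutions which contain both an accelerating universe and such an edge.

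Several results from geometry are close to ours: (a) Theorem 1 is a converse to Wesson's observation that a 5D symmetry implies the WEP [1], and it is the analog of known characterizations of spacetimes by their projected light rays [8]; (b) conformally Einstein products have been analysed by Kühnel and Rademacher [9]; (c) dividing a metric by the norm of a Killing vector is known to turn a horizon or an axis into a hyperbolic infinity [10]; (d) zeros of conformal vector fields are studied in [11]. We also use older ideas from physics: (i) Klein's quantization of momentum on a circle [12]; (ii) the fixing of a period by smoothness at a given axis, as in Witten's bubble [13]; (iii) the time-symmetric bubble data of Brill and Horowitz [14]; (iv) the Einstein-Straus method of replacing balls in a homogeneous universe [15]; (v) the homogeneous vacuum solutions of 5D and scalar-tensor gravity [16]. What we believe to be new is the curvature criterion of Theorem 2, which assumes no axis, no compactness and no field equations, and the solutions of Theorem 3.

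Section 2 treats metrics and motion, Section 3 cosmology, and Section 4 quantization. Section 5 discusses the limits of the results. Capital Latin indices run 0-4 and Greek indices 0-3. The 5D metric is $G_{AB}$. Spacetime has signature $(-+++)$, opposite to that of [1], and $s$ is its proper time. All fields are smooth, and $c=\hbar=1$ except where shown.

## 2. Metrics and the Equivalence Principle

Let the extra dimension consist of the curves $x^\alpha=$ const. We suppose that these are not null and that the space orthogonal to them is Lorentzian. We do not assume that any 4D metric is given. By the **WEP** we mean the following: if the projections $x^\alpha(\lambda)$ of two 5D null geodesics share a point and a direction there, then they coincide near that point as unparametrized curves.

A conformal factor only reparametrizes null geodesics. So without loss of generality we can work with

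$$h_{\alpha\beta}(x,l)\,dx^\alpha dx^\beta+\epsilon\,\big(dl+A_\alpha(x,l)\,dx^\alpha\big)^2,\qquad \epsilon=\pm1. \tag{1}$$

Put $u^\alpha=\dot x^\alpha$, $v=\dot l+A_\alpha u^\alpha$, $D_\alpha=\partial_\alpha-A_\alpha\partial_l$ and $W_{\alpha\beta}=D_\alpha A_\beta-D_\beta A_\alpha$. The Euler-Lagrange equation for $l$ is

$$\epsilon\dot v=\tfrac12\,\partial_lh_{\alpha\beta}\,u^\alpha u^\beta+\epsilon v\,\partial_lA_\alpha\,u^\alpha .$$

Using it to eliminate $\dot v$ from the other four equations gives

$$h_{\mu\beta}\dot u^\beta+\left(D_\alpha h_{\mu\beta}-\tfrac12D_\mu h_{\alpha\beta}\right)u^\alpha u^\beta=v\left(\epsilon W_{\mu\beta}-\partial_lh_{\mu\beta}\right)u^\beta-\epsilon v^2\partial_lA_\mu . \tag{2}$$

Every $u$ in the open cone $\epsilon h(u,u)<0$ has two null lifts at a given point, with opposite nonzero values of $v$. Under the WEP their accelerations $\dot u$ can differ only by a multiple of $u$. By (2), every vector in the cone is then an eigenvector of $h^{-1}(\epsilon W-\partial_lh)$, so this matrix is a multiple of the identity.

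Separating antisymmetric and symmetric parts, we get $W=0$ and $\partial_lh\propto h$. The first is the Frobenius condition for $dl+A$, so $l$ can be redefined to remove $A$. The second says that the conformal class of $h$ does not depend on $l$. The metric is therefore conformal to $\bar g_{\alpha\beta}(x)dx^\alpha dx^\beta+\epsilon\Phi^2(x,l)\,dl^2$, whose null geodesics obey

$$\dot u^\mu+\bar\Gamma^\mu_{\alpha\beta}u^\alpha u^\beta=-\bar g(u,u)\,\bar g^{\mu\nu}\partial_\nu\ln\Phi . \tag{3}$$

Now compare lifts of the same $u$ at two values of $l$. The two gradients of $\ln\Phi$ must differ by a multiple of $u$, for every $u$ in the cone, so they are equal. Hence $\Phi=\Phi_1(x)\Phi_2(l)$. Setting $dy=\Phi_2\,dl$ and $g=\bar g/\Phi_1^2$, we obtain

$$dS^2=V^2(x,y)\left[g_{\alpha\beta}(x)\,dx^\alpha dx^\beta+\epsilon\,dy^2\right]. \tag{4}$$

Conversely, the null geodesics of (4) are those of a product, and they project to geodesics of $g$. We have proved:

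**Theorem 1.** *The WEP holds if and only if the metric has locally the form (4). Equivalently, the extra dimension is generated by a hypersurface-orthogonal conformal Killing vector $K=\partial_y$. Free fall is then geodesic in $g$.*

If $fK$ is also conformal Killing, then $K_{(A}\partial_{B)}f$ is proportional to $G_{AB}$ and has rank at most two, so $f$ is constant. Thus $K$ and $g$ are unique up to a choice of unit, and we take $g$ to be the metric of spacetime.

The momentum $p_y=K^Ap_A$ is conserved on null geodesics, and $g^{\alpha\beta}p_\alpha p_\beta=-\epsilon p_y^2$. A timelike extra dimension therefore gives no positive rest masses, in agreement with [4]. From now on $\epsilon=+1$, so that

$$m=|p_y|,\qquad dy=\pm ds . \tag{5}$$

The pure-canonical metric is the special case $V=e^{y/L}=l/L$.

For global questions, we define a **model** to be a connected Lorentzian 5-manifold with a smooth vector field $K$ such that

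$$\nabla_AK_B=\sigma G_{AB}+F_{AB},\qquad F_{(AB)}=0,\qquad K\wedge F=0 . \tag{6}$$

Let $N=K_AK^A$. Spacetime is obtained from the region where $N=V^2>0$. We call the boundary of this region the **edge**. On the edge the 5D fields are regular, but $g$ is not defined.

As in [1], we measure the local cosmological 'constant' by the 4D scalar curvature, $\Lambda\equiv R[g]/4$. This can be expressed in 5D terms. The scalar curvature of $g$ equals that of $G/V^2$, so

$$4\Lambda=NR[G]+8V\Box V-20|\nabla V|^2=NR[G]+4\Box N-28|\nabla V|^2 .$$

Where $N>0$ we can write $F_{AB}=\alpha_AK_B-\alpha_BK_A$ with $\alpha\cdot K=0$. Then $\nabla N=2\sigma K+2N\alpha$ and $F^2\equiv F_{AB}F^{AB}=2N|\alpha|^2$. It follows that $|\nabla V|^2=\sigma^2+F^2/2$, and so

$$4\Lambda=NR[G]+4\Box N-28\sigma^2-14F^2 . \tag{7}$$

The right side is smooth on the whole manifold. Hence $\Lambda$ has a finite limit at every point of the edge. Like $g$ itself, this limit is unchanged by a conformal rescaling of $G$.

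## 3. Classical Motion and Cosmology

We now impose $R_{AB}=0$. The first step is a special case of [9]. With $\varphi=1/V$, the tensor $\varphi\,\mathrm{Ric}+3\nabla\nabla\varphi$ of the product $g+dy^2$ must be pure trace. Its mixed components give $\varphi=\varphi_1(x)+\varphi_2(y)$. Its 4D components then say that $(\varphi_1+\varphi_2)\mathrm{Ric}[g]+3\nabla\nabla\varphi_1$ is proportional to $g$.

If $\varphi_2$ is not constant, varying $y$ shows that $g$ is an Einstein space. This branch contains the canonical metric. On it $\Lambda$ is constant, so it cannot accommodate two different values.

If $\varphi_2$ is constant, $K$ is a Killing vector. In terms of $\hat g=V^2g$, the field equations and the resulting value of $\Lambda$ are

$$\hat R_{\alpha\beta}=V^{-1}\hat\nabla_\alpha\hat\nabla_\beta V,\qquad \hat\Box V=0,\qquad \Lambda=-3\,\hat g^{\alpha\beta}\partial_\alpha V\partial_\beta V . \tag{8}$$

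For $g$, these are the vacuum Brans-Dicke equations with scalar $V^3$ and parameter $-4/3$. On this branch $\Lambda$ can change sign.

The homogeneous and isotropic solutions have the form

$$dS^2=Q^2(\eta)\left(-d\eta^2+d\Sigma_k^2\right)+V^2(\eta)\,dy^2 , \tag{9}$$

where $d\Sigma_k^2$ is a 3-metric of curvature $k=0,\pm1$. The scale factor measured by freely falling particles is $a=Q/V$. Equations (8) reduce to

$$Q''+kQ=0,\qquad \left(\frac{Q'}{Q}\right)^2+\frac{Q'V'}{QV}+k=0,\qquad (Q^2V')'=0 . \tag{10}$$

Either $V\propto|Q'/Q|$, or else $Q$ is constant, $k=0$ and $V$ is linear. Up to constant factors and a shift of $\eta$, there are therefore just three expanding universes with $k\ge0$:

$$k=0:\quad Q=1,\quad V=-\eta\qquad(\eta<0), \tag{11.1}$$

$$k=0:\quad Q=\eta,\quad V=1/\eta\qquad(\eta>0), \tag{11.2}$$

$$k=1:\quad Q=L_u\sin\eta,\quad V=\cot\eta\qquad(0<\eta<\pi/2). \tag{11.3}$$

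These 5D metrics are known [16], and the last is the white-hole region of Tangherlini's solution. In 4D, (11.1) is de Sitter space and (11.2) has the Einstein-de Sitter metric. For (11.3) the scale factor, cosmic time and curvature are

$$a=L_u\frac{\sin^2\eta}{\cos\eta},\qquad \tau=L_u\left[\ln(\sec\eta+\tan\eta)-\sin\eta\right],\qquad \Lambda=\frac{3}{L_u^2\sin^6\eta}. \tag{12}$$

This closed universe starts from a big bang with $a\propto\tau^{2/3}$, as if filled with dust. It ends with $a\propto e^{\tau/L_u}$ and $\Lambda\to\Lambda_\infty=3/L_u^2$. Its whole history lasts a conformal time $\pi/2$, a fact we will use below.

In all three cases $y$ may range over the whole real line, so nothing restricts the masses (5).

## 4. Quantization and Particles

We proceed in two stages. In (A) we find when the extra dimension must close around an edge. In (B) we make this happen inside the universes (11).

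### (A) Closure of the extra dimension

Let $p$ be an edge point of any model. No field equations are assumed.

Suppose first that $K(p)\neq0$. Under $G\to e^{2\lambda}G$ we have $\sigma\to\sigma+K\cdot\nabla\lambda$, so near $p$ we can arrange $\sigma=0$. Write $F_{AB}=\alpha_AK_B-\alpha_BK_A$, choosing $\alpha$ on a hypersurface transverse to $K$ and dragging it along the flow. Then $\gamma=\alpha\cdot K$ is constant along $K$, and

$$\nabla N=2N\alpha-2\gamma K,\qquad \Box N=2N\nabla\!\cdot\!\alpha+4N|\alpha|^2-4\gamma^2,\qquad F^2=2N|\alpha|^2-2\gamma^2 .$$

Since $N(p)=0$, equation (7) gives $\Lambda(p)=3\gamma^2\geq0$. A negative value of $\Lambda(p)$ therefore forces $K(p)=0$.

Suppose now that $K(p)=0$. Then $\Box N=2\nabla_AK_B\nabla^AK^B=10\sigma^2+2F^2$ at $p$, and (7) becomes

$$\Lambda(p)=3\sigma^2-\tfrac32F^2 . \tag{13}$$

Let $\Lambda(p)=-3/L^2$. Then $F^2>0$ at $p$. Differentiating $K\wedge F=0$ there in any direction $X$ gives

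$$\left(\sigma X+i_XF\right)\wedge F=0 . \tag{14}$$

The map $X\mapsto\sigma X+i_XF$ is not zero. A nonzero 2-form annihilated by wedging with a nonzero vector is simple, and the vectors that annihilate it form its plane $\Pi$. So the map has rank at most two. On the three-dimensional kernel of $F$ it is multiplication by $\sigma$, and hence $\sigma(p)=0$. By (13), $F^2=2/L^2$. Thus $\Pi$ is spacelike, and the linearized flow at $p$ is a rotation of $\Pi$ at the rate $1/L$.

We must still show that the nonlinear terms do not make the orbits drift. Let $\beta=\nabla\sigma(p)$. Since $K(p)=0$, the standard identity for a conformal Killing vector reads at $p$

$$\nabla_A\nabla_BK_C=G_{BC}\beta_A+G_{AC}\beta_B-G_{AB}\beta_C .$$

Take a geodesic through $p$ with tangent $X\in\Pi^\perp$. Along it, at $p$, we have

$$K=\dot K=0,\qquad \ddot K=2(\beta\cdot X)X-|X|^2\beta .$$

The second derivative of $K\wedge F=0$ gives $\ddot K\wedge F=0$, so $\ddot K\in\Pi$. Therefore $0=\ddot K\cdot X=(\beta\cdot X)|X|^2$. Non-null vectors span $\Pi^\perp$, so $\beta\in\Pi$.

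A rescaling with $\lambda(p)=0$ changes $\beta_A$ to $\beta_A+F_A{}^B\partial_B\lambda$. Since $F$ maps onto $\Pi$, we can arrange $\beta=0$. The flow $\phi_t$ of $K$ satisfies

$$\phi_t^*G=\exp\left(2\int_0^t\sigma\circ\phi_{t'}\,dt'\right)G ,$$

and the exponent now vanishes at $p$ together with its gradient. So $\phi_{2\pi L}$ fixes $p$, has unit differential there, and preserves the connection at $p$. Its second derivatives at $p$ therefore vanish.

On a connected manifold of dimension three or more, a conformal map is determined by its value and first two derivatives at one point [17]. Hence $\phi_{2\pi L}$ is the identity near $p$, and everywhere if $K$ is complete. No smaller period is possible, because of the rotation at $p$.

Averaging $G$ over one period gives a conformally related metric for which $K$ is Killing. In its normal coordinates the flow is a linear rotation. The edge near $p$ is thus a timelike 3D axis, which we call a **core**.

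Conversely, suppose that the flow is periodic on arbitrarily small invariant neighbourhoods of an edge point $p$. Then $K(p)=0$, and averaging again makes $K$ Killing, with $F(p)\neq0$. By (14), $F(p)$ is simple, so it generates a rotation, a boost or a null rotation. Only the first is periodic, and (13) then gives $\Lambda(p)<0$.

We now add the only quantum assumption, which is Klein's [12]: a particle has a single-valued scalar wave function $\Psi$. The conformally invariant wave equation for null paths is $(\Box-\frac3{16}R[G])\Psi=0$, which in vacuum is $\Box\Psi=0$. By (4) it is equivalent to

$$\left(\Box_g+\partial_y^2-\tfrac34\Lambda\right)\left(V^{3/2}\Psi\right)=0 .$$

Since $y$ has period $2\pi L$, we can expand $V^{3/2}\Psi$ in modes $\psi(x)e^{\pm iny/L}$ with $n=0,1,2,\dots$. Each obeys the Klein-Gordon equation with a curvature coupling,

$$\left(\Box_g-\frac{n^2}{L^2}-\frac3{16}R[g]\right)\psi=0 . \tag{15}$$

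By (5), a massive particle makes one circuit of the extra dimension in proper time $2\pi L$. Collecting these results, we have:

**Theorem 2.** *Let $p$ be an edge point of a model, and put $\Lambda_*=\Lambda(p)$. The flow of $K$ is periodic on arbitrarily small invariant neighbourhoods of $p$ if and only if $\Lambda_*<0$. Its least period is then $2\pi L$, where $L=\sqrt{3/|\Lambda_*|}$. The allowed masses, and the action over one circuit, are*

$$m=\frac{n\hbar}{c}\sqrt{\frac{|\Lambda_*|}{3}},\qquad \int mc\,ds=nh . \tag{16}$$

*If $K$ is complete, the period and (16) apply throughout the model. In particular, all its cores have exactly the same $\Lambda_*$.*

The ratio of $L$ to the Compton length $\hbar/mc$ is thus an integer, which is the kind of structure postulated in [1]. Also, the angle $\theta=y/L$ around a core obeys $e^{i\theta}\propto e^{\pm is/L}$ along a null path. This is the oscillation sought in [1], but now the coordinates are real and the 4D path is timelike. A massive particle never hits a core, since $K\cdot p$ is a nonzero constant while $K$ vanishes there.

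As a check, take the static soliton [18]

$$dS^2=-dt^2+\frac{dr^2}{1-2M/r}+r^2d\Omega^2+\left(1-\frac{2M}{r}\right)dy^2 .$$

Equation (8) gives $\Lambda=-3M^2/r^4$. At the edge $r=2M$ we find $L=4M$, and so recover the familiar period $8\pi M$.

### (B) Cores in an expanding universe

Take any of the universes (11) and a slice $\eta=\eta_0$. Multiply $G$ by a constant so that $V(\eta_0)=1$, which does not change $g$. Around any point of space, the metric of the slice is

$$\frac{dr^2}{C}+r^2d\Omega^2+dy^2,\qquad C=1-\kappa r^2,\qquad \kappa=\frac{k}{a^2(\eta_0)}\ge0 . \tag{17}$$

Its extrinsic curvature has the eigenvalue $q_0=Q'/Q^2$ in the three ordinary directions, and $\chi_0=V'/Q$ along $y$. In all three universes $\chi_0<0$. Define the constant $P=2q_0+\chi_0$. The middle equation of (10) says that $q_0^2-Pq_0-\kappa=0$. Since $2q_0-P=-\chi_0>0$, we have

$$q_0=\tfrac12\left(P+\sqrt{P^2+4\kappa}\right),\qquad P^2+4\kappa>0 . \tag{18}$$

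Fix $L>0$ and give $y$ the period $2\pi L$. Choose finitely many disjoint closed balls $r\le4L$, each smaller than a hemisphere if $k=1$. Inside each we will replace the metric and extrinsic curvature by new ones, $h$ and $\chi$. These must satisfy the vacuum constraints

$$R[h]+(\mathrm{tr}\,\chi)^2-|\chi|^2=0,\qquad \mathrm{div}\,\chi=d\,\mathrm{tr}\,\chi . \tag{19}$$

*The metric.* Put $b=L/\sqrt{1+4\kappa L^2}\le L$. Let $f(r)$ be the convolution of $4b\max(3b-r,0)$ with a smooth, even, non-negative kernel of unit integral supported in $(-b/2,b/2)$. Then $f\geq0$, $f'\le0$ and $f''\ge0$, where primes now denote $d/dr$. Also $f=4b(3b-r)$ for $r\le5b/2$, and $f=0$ for $r\ge7b/2$. For $r\geq2b$, define

$$h=\frac{dr^2}{BC}+r^2d\Omega^2+B\,dy^2,\qquad B=1-\frac{f}{r^2}. \tag{20}$$

This adapts the ansatz of [14], and it equals (17) for $r\ge7b/2$. We have $B'=2f/r^3-f'/r^2\ge0$, and near $r=2b$ we have $B=(r-2b)(r+6b)/r^2$. So $B$ has a simple zero at $r=2b$, with $B'=2/b$, and is positive beyond it.

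Let $\rho$ be the radial distance from $r=2b$, and let a dot denote $d/d\rho$. Then $\dot r^2=BC$ and $\ddot r=(BC)'/2$, so $r$ is a smooth even function of $\rho$. The function $V=\sqrt B$ has $\dot V=\sqrt C\,B'/2$, so it is smooth and odd in $\rho$, with

$$\dot V(0)=\frac{\sqrt{1-4\kappa b^2}}{b}=\frac1L .$$

Hence $(\rho,y/L)$ are regular polar coordinates, and $h$ is smooth on the sphere $r=2b$. Its scalar curvature is

$$R[h]=\frac{2(1-\dot r^2)}{r^2}-\frac{4\ddot r}{r}-\frac{2\ddot V}{V}-\frac{4\dot r\dot V}{rV}=\frac{2-C\,(r^2B)''}{r^2}+4\kappa B+\kappa rB' .$$

Since $(r^2B)''=2-f''$, this gives

$$R[h]=\frac{Cf''}{r^2}+\kappa\left(2+4B+rB'\right)\ \ge\ 2\kappa . \tag{21}$$

*The extrinsic curvature.* Let $\chi$ be diagonal, with eigenvalues $(\chi_r,q,q,\chi_y)$ depending only on $r$. We keep the combination $2q+\chi_y$ equal to its background value $P$. The only nontrivial component of the second constraint in (19) is the radial one, and because $P$ is constant it contains no derivatives of $\chi$:

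$$\frac{2\dot r}{r}(\chi_r-q)+\frac{\dot V}{V}(\chi_r-\chi_y)=0 .$$

It is solved by

$$\chi_y=P-2q,\qquad \chi_r=(1-w)q+w\chi_y,\qquad w\equiv\frac{rB'}{4B+rB'} . \tag{22}$$

The function $w$ is smooth and lies in $[0,1]$. It equals 1 at $r=2b$ and vanishes for $r\ge7b/2$. With (22), the first constraint in (19) becomes the quadratic

$$6q^2-6(1-w)Pq-2wP^2-R[h]=0 .$$

We take the root

$$q=\frac12\left[(1-w)P+\sqrt{\left((1-w)^2+\tfrac43w\right)P^2+\tfrac23R[h]}\ \right]. \tag{23}$$

By (18), either $P\ne0$ or $\kappa>0$. With (21), this makes the radicand strictly positive, so $q$ is smooth in $r$.

For $r\ge7b/2$ we have $w=0$ and $R[h]=6\kappa$. Then $\chi_r=q=q_0$ and $\chi_y=\chi_0$, so the data are exactly those of the background. Near $\rho=0$ we write

$$\chi=q\,r^2d\Omega^2+\chi_y\left(d\rho^2+V^2dy^2\right)+\frac{(1-w)(q-\chi_y)}{\rho^2}\,(\rho\,d\rho)^2 .$$

Here $q$, $\chi_y$ and $w$ are smooth and even in $\rho$, and $1-w=O(\rho^2)$. Thus $\chi$ is smooth there too.

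Equations (20), (22) and (23) therefore give smooth vacuum data on a 4-manifold $\Sigma$ without boundary. The complement of the balls in 3-space is simply connected, and the $y$-circle now shrinks to a point. So $\Sigma$ is simply connected, and the periodicity of $y$ cannot be undone by passing to a covering space.

*The evolution.* We use the standard results on the Cauchy problem, which hold in any dimension [19]. Smooth vacuum data have a maximal globally hyperbolic development $\mathcal M$, in which every other such development embeds. Any two developments agree near the initial surface. A compact group of symmetries of the data acts smoothly on $\mathcal M$ by isometries.

Our data are invariant under the group $O(2)$ of shifts and reflections of $y$. Let $K$ be the complete Killing vector on $\mathcal M$ that generates the shifts. Average a future-pointing timelike vector field over $O(2)$, and call the result $T$. Each integral curve of $T$ meets $\Sigma$ exactly once. So the flow of $T$ identifies $\mathcal M$ with an open subset of $\mathbb R\times\Sigma$, with $O(2)$ acting on the second factor alone.

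A point with $K\neq0$ and $y=y_0$ lies on a hypersurface fixed by the reflection $y\to2y_0-y$. This isometry reverses $K$, so $K$ is orthogonal to that hypersurface. In particular it is orthogonal to $T$, and is spacelike. Thus (6) holds with $\sigma=0$, and Theorem 1 gives the WEP.

The zeros of $K$ are the world tubes of the spheres $r=2b$. At each of their points the linearized flow is a rotation at the rate $1/L$. By (13), they are cores with $\Lambda=-3/L^2$.

Finally, let $\mathcal D$ be the set of points of the background (9), with $y$ periodic, whose comoving distance from every ball exceeds $|\eta-\eta_0|$. Causal curves have comoving speed at most one, so $\mathcal D$ is a globally hyperbolic development of the data outside the balls. Our data equal the background data on a strictly larger region, because $7b/2<4L$. A thin neighbourhood of $\Sigma$ in $\mathcal M$ therefore agrees with the background over a region extending slightly into the balls. Attaching $\mathcal D$ to this neighbourhood gives another globally hyperbolic development of our data, which embeds in $\mathcal M$. We have proved:

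**Theorem 3.** *Take any of the universes (11), any instant $\eta_0$ and any length $L$. Choose $j\ge1$ disjoint closed balls of areal radius $4L$ at that instant, each smaller than a hemisphere if $k=1$. Then there is a smooth, simply connected, globally hyperbolic solution of $R_{AB}=0$, with signature $(-++++)$, such that:*

*(a) its null paths obey the WEP exactly, in one connected 4D spacetime;*

*(b) it contains an exact copy of the region $\mathcal D$ of the chosen universe;*

*(c) it contains $j$ cores, on each of which $\Lambda=-3/L^2$;*

*(d) the masses of scalar test particles are $m=n\hbar/Lc$ everywhere in it, including in $\mathcal D$.*

For (11.1), spacetime in $\mathcal D$ is exactly de Sitter, with any chosen $\Lambda>0$. The region $\mathcal D$ reaches all but a bounded part of future infinity.

For (11.3), $a(\eta_0)\to\infty$ as $\eta_0\to\pi/2$. So for any $L_u$, $L$ and $j$, the balls fit inside one open hemisphere at a late enough instant. Since $|\eta-\eta_0|<\pi/2$, the entire world line of the opposite pole then lies in $\mathcal D$. An observer there lives through the history (12), from the big bang to the final acceleration, and finds the masses quantized. In this one solution,

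$$\frac{|\Lambda_*|}{\Lambda_\infty}=\left(\frac{L_u}{L}\right)^2, \tag{24}$$

and every positive value occurs. The lengths $10^{28}$ cm and $10^{-12}$ cm used in [1] give $10^{80}$.

## 5. Summary and Discussion

The Weak Equivalence Principle for 5D null paths determines the form of the metric and singles out a 4D geometry. At a regular edge of that geometry with negative curvature, the extra dimension must close, and the curvature fixes the quantum of mass. Such edges can be placed inside an accelerating universe without violating the 5D vacuum equations. The classical universe and the quantized particle of [1] can therefore be realized together, in one real manifold with one time.

The particles here are spinless test particles, and the integer $n$ comes from a single-valued wave function. Geometry supplies the closure and its length, but we have not derived quantum mechanics. An evenly spaced spectrum is also not that of the known particles. The solutions of Theorem 3 contain no ordinary matter, and their Brans-Dicke parameter $-4/3$ is far from the values allowed in the solar system, so we do not offer them as a fit to observation. As regards the cosmological-'constant' problem, (24) shows that a very large mismatch is consistent with the field equations and the WEP. It also shows that these two principles cannot predict its size.

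The initial data are explicit, but outside $\mathcal D$ their evolution is known only through the existence theorem. Isolated bubbles may begin by expanding or by contracting [14], and we make no claim that our cores stay small or avoid singularities. Their value of $\Lambda_*$, and with it the mass spectrum, is nevertheless constant throughout the maximal development. Finding cosmological solutions whose cores remain bounded is the natural next problem.
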